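\documentclass[12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\F}{\mathbb{F}_2}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\cl}{\operatorname{cl}}

\title{On the Isomorphism Problem for\\ Circular-Arc Graphs and Circle Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Köbler, Kuhnert, and Verbitsky showed that canonical models of Helly
circular-arc graphs are computable in logarithmic space. We remove the Helly
assumption: a logspace algorithm constructs an arc model for every circular-arc
graph, and isomorphic graphs obtain the same model. We then prove the
corresponding result for circle graphs and their chord models. Consequently, both
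classes are recognizable in logspace and have a logspace-complete isomorphism
problem. Along the way we compute the split decomposition of an arbitrary
connected graph in logspace.
\end{abstract}

\section{Introduction}

A graph is a \emph{circular-arc (CA) graph} if its vertices can be assigned arcs
of a circle so that adjacent vertices are exactly those whose arcs meet. With
chords in place of arcs we obtain the \emph{circle graphs}. Such an assignment is
a \emph{representation} of the graph, and the resulting family of arcs or chords
is a \emph{model}. The \emph{canonical representation problem} for either class
asks for an algorithm that finds a representation of any given member and
produces equal models on isomorphic inputs. An algorithm of this kind recognizes
the class and decides isomorphism within it.

Logspace solutions are known for interval graphs~\cite{KKLV11}, for proper
CA~graphs~\cite{KKV12}, and, by the work of Köbler, Kuhnert, and
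Verbitsky~\cite{KKV13,KKV14}, for Helly CA~graphs. The latter have a model in
which any pairwise intersecting arcs share a point. Chandoo~\cite{Cha18} extended
the logspace bound to a larger subclass, which includes all CA~graphs without
induced 4-cycles. For general CA~graphs he obtained space $O(k+\log n)$, where
$k$~is the number of certain ambiguous vertices~\cite{Cha16}. As for running time,
McConnell~\cite{McC03} constructs an arc model in linear time. An isomorphism test
proposed by Hsu~\cite{Hsu95} turned out to be incorrect~\cite{CLM13}, and the
problem was eventually settled by Krawczyk~\cite{Kra24}, who describes all
normalized models of a CA~graph and derives a linear-time canonization algorithm.
That result concerns sequential time and gives no logarithmic space bound. Our
main result is such a bound for the whole class.

\begin{theorem}\label{thm:ca}
There is a logspace algorithm that computes canonical arc representations for all
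circular-arc graphs.
\end{theorem}

Circle graphs are recognizable in polynomial time~\cite{Naj85,Bou87,GSH89} and, as
Paul and Rutter~\cite{PR25} recently showed, even in linear time. Naji's
criterion~\cite{Naj85} (see also~\cite{GL18}) is a linear system over~$\F$ with up
to four unknowns per equation, and so it places recognition in~$\oplus\mathsf{L}$.
Isomorphism tests based on the split decomposition were given by Hsu~\cite{Hsu95}
and by Kalisz, Klavík, and Zeman~\cite{KKZ19}; the latter takes linear time once
representations are available. Building on the proof of Theorem~\ref{thm:ca}, we
settle the space complexity for this class as well.

\begin{theorem}\label{thm:circle}
There is a logspace algorithm that computes canonical chord representations for
all circle graphs.
\end{theorem}

Isomorphism is $\mathsf{L}$-hard already for interval graphs~\cite{KKLV11} and for
trees~\cite{JKMT03}, and every tree is a circle graph. Hence the isomorphism
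problems for CA~graphs and for circle graphs are both $\mathsf{L}$-complete. In
particular they belong to~$\mathsf{AC}^1$, whereas we know of no earlier
$\mathsf{NC}$ isomorphism test for either class. A natural common generalization,
the intersection graphs of polygons inscribed in a circle, contains all chordal
graphs~\cite{KK97}, so its isomorphism problem is as hard as the general
one~\cite{LB79}. Note also that the models in Theorem~\ref{thm:ca} can be made
Helly whenever possible, by trying the algorithm of~\cite{KKV14} first.

\paragraph{Our strategy.}
To \emph{flip} an arc is to replace it by the other arc with the same endpoints.
Flipping all arcs through one point leaves a system of intervals. This idea of
McConnell~\cite{McC03} underlies \cite{KKV13,KKV14}, where the Helly property
allows one to flip a maximal clique. Chandoo~\cite{Cha18} showed that canonization
of general CA~graphs reduces to finding suitable \emph{flip sets} in an
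isomorphism-invariant way. We recall this reduction in Section~\ref{s:flipping}.

We find the flip sets in Section~\ref{s:finding}. Like Hsu~\cite{Hsu95} and
Krawczyk~\cite{Kra24}, we look at the modular decomposition of the graph formed by
the pairs of crossing arcs, but we need only its top level. If this graph has
connected complement, a theorem of Gallai~\cite{Gal67} shows that the relative
position of arcs from different top-level modules is determined, up to reflection,
by parity equations with two unknowns each. These are solvable by Reingold's
algorithm~\cite{Rei08}. (Francis, Hell, and Stacho~\cite{FHS15} use a related
forcing argument for recognition.) The key observation is that, somewhere on the
circle, two consecutive endpoints belong to different modules. For the point
between them, the equations tell us \emph{all} arcs that contain it, and this
gives a flip set. If the complement is disconnected, we instead make an
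independent binary choice in each of its components. Theorem~\ref{thm:ca} follows
in Section~\ref{s:ca}.

A circle graph tells us which chords cross, but not on which side of a chord the
others lie. In Sections~\ref{s:rainbow} and~\ref{s:sides} we recover this
information for graphs that are prime with respect to the split decomposition,
after which the algorithm for arcs applies. The split decomposition itself is
computed in Section~\ref{s:split}. In Section~\ref{s:circle} we assemble the
pieces and reduce canonization to Lindell's algorithm for trees~\cite{Lin92}.

\section{Formal definitions}

\paragraph{Graphs.}
We write $N(v)$ and $N[v]$ for the open and the closed neighborhood of a
vertex~$v$. For distinct vertices of the input graph, $a(u,v)\in\F$ equals~$1$ iff
they are adjacent. A nonempty vertex set~$M$ is a \emph{module} if each vertex
outside~$M$ is adjacent to all or to none of~$M$. The union of two intersecting
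modules is a module. Two sets \emph{overlap} if they intersect and are incomparable
under inclusion. Colors are binary strings and are preserved by isomorphisms. A
\emph{canonical labeling} numbers the vertices so that isomorphic inputs become
equal.

\paragraph{Arc diagrams.}
An \emph{arc diagram} on an $n$-element set~$V$ places $2n$ distinct
\emph{endpoints} $v^-,v^+$, $v\in V$, at the positions $1,\dots,2n$ of a circle.
The arc~$v$ runs clockwise from $v^-$ to~$v^+$. A \emph{gap} is the open piece of
the circle between two consecutive endpoints. Two arcs \emph{cross} if each
contains exactly one endpoint of the other. Otherwise each contains both or none
of the other's endpoints.

\paragraph{Intersection matrices.}
An \emph{intersection matrix} on~$V$ is a pair $\lambda=(H,s)$, where $H$~is a
graph on~$V$, called the \emph{crossing graph}, and $s(u,v)\in\F$ is given for all
ordered pairs of distinct vertices that are non-adjacent in~$H$. An arc diagram
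\emph{represents}~$\lambda$ if the edges of~$H$ are exactly the crossing pairs and,
for the other pairs, $s(u,v)=1$ iff the arc~$u$ contains the endpoints of~$v$. The
values $(0,0)$, $(0,1)$, $(1,0)$, $(1,1)$ of $(s(u,v),s(v,u))$ thus mean,
respectively, that the arcs are disjoint, that $u\subset v$, that $u\supset v$, and
that they jointly cover the circle. So this is just an encoding of the matrices
used in~\cite{McC03,KKV13,Cha18}.

We call $\lambda$ a \emph{CA~matrix} if it has a representation, and an
\emph{interval matrix} if it has one in which some gap lies in no arc. The vertices
of a matrix may be colored. The \emph{model} of a representation is the set of
triples consisting of the positions of $v^-$ and~$v^+$ and the color of~$v$. As for
graphs, representations are \emph{canonical} if isomorphic matrices obtain equal
models. Models are compared lexicographically, as sorted lists.

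\paragraph{Chord words.}
A \emph{chord word} for a graph~$G$ is a word in which every vertex occurs twice
and two vertices alternate iff they are adjacent. Written around a circle, it is a
chord representation of~$G$. Its model is the set of pairs of positions carrying
the same letter.

\paragraph{Logspace computations.}
We freely compose a constant number of logspace algorithms and apply them to
polynomially long lists of instances. A representation algorithm can be run on an
arbitrary input, by enforcing its time and space bounds and verifying the output.
Connected components are computable in logspace~\cite{Rei08}.

A \emph{parity system} consists of equations $y_i+y_j=b$ over~$\F$. It is
\emph{connected} if the pairs $\{i,j\}$ form a connected graph on the unknowns. A
solvable connected system has exactly two solutions, which are complementary.
Parity systems can be solved in logspace. Indeed, for each equation and each
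$\epsilon\in\F$, join $(i,\epsilon)$ to $(j,\epsilon+b)$. The system is solvable
iff no $(i,0)$ is connected to $(i,1)$, and a solution results from setting the
first unknown of each component to~$0$.

\section{Flipping in an arc diagram}\label{s:flipping}

\emph{Flipping} an arc~$u$ means exchanging $u^-$ and~$u^+$. This preserves the
crossing graph, adds~$1$ to all values $s(u,v)$, and leaves the other values of~$s$
unchanged. For $X\subseteq V$, let $\lambda^X$ be the matrix obtained by making
this change for every $u\in X$, and by appending to the color of each vertex a bit
telling whether it is in~$X$. Flipping the arcs of~$X$ turns representations
of~$\lambda$ into representations of~$\lambda^X$ and vice versa.

We call $X$ a \emph{flip set} if $\lambda^X$ is an interval matrix. In any
representation of~$\lambda$, the arcs covering a given gap form a flip set, because
flipping them leaves this gap uncovered. Flip sets are useful because of the
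following result. It is Theorem~5.5 of~\cite{KKV13}; the colored version is given
in~\cite[Section~3]{Cha18}.

\begin{lemma}[Köbler, Kuhnert, and Verbitsky]\label{lem:interval}
Canonical representations of colored interval matrices are computable in logspace.
\end{lemma}

The next lemma is a version of Chandoo's reduction~\cite{Cha18}.

\begin{lemma}\label{lem:reduction}
Suppose that a logspace algorithm computes, for every colored CA~matrix~$\lambda$,
a list $\calF(\lambda)$ of vertex sets such that
\begin{enumerate}
\item[\rm(i)] $\calF(\lambda)$ contains a flip set, and
\item[\rm(ii)] the set of isomorphism types of the colored matrices $\lambda^X$,
$X\in\calF(\lambda)$, depends only on the isomorphism type of~$\lambda$.
\end{enumerate}
Then canonical representations of colored CA~matrices are computable in logspace.
\end{lemma}

\begin{proof}
For each $X\in\calF(\lambda)$, run the algorithm of Lemma~\ref{lem:interval}
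on~$\lambda^X$, and discard~$X$ if $\lambda^X$ is not an interval matrix. In each
representation obtained, flip the arcs whose last color bit is~$1$ and erase the
last bit of every color. This gives a representation of~$\lambda$ whose model
depends only on the isomorphism type of~$\lambda^X$. By (i) and~(ii), these models
form a nonempty set determined by the isomorphism type of~$\lambda$. Output a
representation with the least model.
\end{proof}

\section{Finding flip sets}\label{s:finding}

Let $\lambda=(H,s)$ be a colored CA~matrix on~$V$, where $|V|\ge2$. Given a
representation and an edge~$uv$ of~$H$, put $e(u,v)=1$ if the arc~$u$
contains~$v^+$, and $e(u,v)=0$ if it contains~$v^-$. The following identities are,
up to notation, two of the three kinds of equations of Naji~\cite{Naj85}. Since
$s$~is known to us, they have only two unknowns each.

\begin{lemma}\label{lem:naji}
Every representation of~$\lambda$ satisfies
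\begin{align}
e(u,v)+e(v,u)&=1,\label{eq:swap}\\
e(u,v)+e(w,v)&=1+s(u,w)+s(w,u)\label{eq:force}
\end{align}
for each edge~$uv$ and for each induced path $uvw$ of~$H$, respectively.
\end{lemma}

\begin{proof}
Up to exchanging $u$ and~$v$, the endpoints of crossing arcs appear in the circular
order $u^-v^-u^+v^+$, which gives~\eqref{eq:swap}. If the arcs $u$ and~$w$ are
disjoint, they contain different endpoints of~$v$, and \eqref{eq:force}~holds.
Flipping $u$ or~$w$ adds~$1$ to both sides of~\eqref{eq:force}, and any two
non-crossing arcs can be made disjoint by flipping.
\end{proof}

The \emph{edge classes} of~$H$ are the classes of the finest equivalence relation
on its edges in which $uv$ and~$wv$ are equivalent for every induced path~$uvw$.

\begin{lemma}[Gallai~\cite{Gal67}]\label{lem:gallai}
Let $H$ be a connected graph with at least two vertices whose complement is also
connected. Then the maximal modules different from~$V(H)$ form a partition
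of~$V(H)$, and the edges joining different parts form a single edge class.
\end{lemma}

\begin{lemma}\label{lem:coconnected}
For CA~matrices whose crossing graph has connected complement, a list
$\calF(\lambda)$ satisfying {\rm(i)} and~{\rm(ii)} is computable in logspace.
\end{lemma}

\begin{proof}
Define the \emph{parts} of~$H$ to be its components if $H$~is disconnected, and its
maximal proper modules otherwise. There are at least two parts. Let $E_0$ be the
set of edges joining different parts.

The parts are computable in logspace. For connected~$H$ this follows
from~\cite{Gru18}, and it can be seen directly as follows. The edge classes are the
components of an auxiliary graph. Among them, $E_0$~is the only one that touches
all vertices, since every other class lies within one part. Two vertices are in the
same part iff they have the same neighbors in the graph $(V,E_0)$. Indeed, two
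different parts with the same neighbors would be non-adjacent and their union would
be a module, hence all of~$V$, contrary to connectedness.

Regard the values $e(u,v)$ with $uv\in E_0$ as unknowns, subject to
\eqref{eq:swap} and~\eqref{eq:force}. If $H$~is disconnected, there are no unknowns,
and the empty function is the only solution. Otherwise this parity system is
solvable by Lemma~\ref{lem:naji} and connected by Lemma~\ref{lem:gallai}, so we can
list its two solutions. For a solution~$e$, an endpoint symbol $p\in\{v^-,v^+\}$,
and a vertex~$u$ outside the part of~$v$, define
\[
\operatorname{in}_e(u,p)=
\begin{cases}
s(u,v)&\text{if }uv\notin E_0,\\
e(u,v)&\text{if }uv\in E_0\text{ and }p=v^+,\\
1+e(u,v)&\text{if }uv\in E_0\text{ and }p=v^-.
\end{cases}
\]
If $p$~is an endpoint of a vertex in a part~$P$, and $q$~is an endpoint of a vertex
outside~$P$, put
\[
X(e,p,q)=\{u\notin P:\operatorname{in}_e(u,p)=1\}\cup
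\{u\in P:\operatorname{in}_e(u,q)=1\}.
\]
Let $\calF(\lambda)$ consist of all these $O(|V|^2)$ sets. The definition involves
no choices, so (ii)~holds.

To prove~(i), fix a representation of~$\lambda$ and let $e$ be the solution that it
defines. Then $\operatorname{in}_e(u,p)=1$ iff the arc~$u$ contains~$p$. As there is
more than one part, some consecutive endpoints $p$ and~$q$ belong to different
parts. Let $P$ be the part of~$p$. If $u\notin P$, then $p$~is not an endpoint
of~$u$, and hence $u$~covers the gap between $p$ and~$q$ iff it contains~$p$.
Likewise, an arc $u\in P$ covers this gap iff it contains~$q$. Thus $X(e,p,q)$ is the
set of all arcs covering the gap, and so it is a flip set.
\end{proof}

In the remaining case the representations can be rearranged quite freely; compare
the serial case in~\cite{Hsu95,Kra24}.

\begin{lemma}\label{lem:join}
For CA~matrices whose crossing graph has disconnected complement, a one-element
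list $\calF(\lambda)$ satisfying {\rm(i)} and~{\rm(ii)} is computable in logspace.
\end{lemma}

\begin{proof}
Let $V_1,\dots,V_k$, $k\ge2$, be the components of the complement of~$H$, and let
$\lambda_i$ be the restriction of~$\lambda$ to~$V_i$. Arcs from different sets~$V_i$
cross. Consider the connected parity system
\[
y_u+y_w=1+s(u,w)+s(w,u)\qquad(u,w\in V_i,\ u\ne w,\ uw\notin E(H)).
\]
Fix a representation of~$\lambda$ and a vertex $x\notin V_i$. By~\eqref{eq:force},
$y_u=e(u,x)$ is a solution. Therefore the system has exactly two solutions. We view
them as subsets of~$V_i$ and call them the \emph{halves} of~$V_i$. One half consists
of the arcs containing~$x^+$, and the other of the arcs containing~$x^-$.

We claim that $X=X_1\cup\dots\cup X_k$ is a flip set for every choice of halves
$X_i\subseteq V_i$. After flipping~$X_i$, one endpoint of~$x$ lies in no arc
of~$V_i$ and the other lies in all of them. Reading the endpoints of~$V_i$ clockwise
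from the former, we get a representation of $\lambda_i^{X_i}$ of the form $S_iT_i$,
where $S_i$~lists the points~$u^-$ and $T_i$~lists the points~$u^+$. In the diagram
\[
S_1S_2\cdots S_k\,T_1T_2\cdots T_k
\]
the relations inside each~$V_i$ are unchanged, arcs from different sets cross, and
the gap preceding~$S_1$ is uncovered. This diagram represents~$\lambda^X$, which
proves the claim.

For each~$i$, apply Lemma~\ref{lem:interval} to the colored matrix
$\lambda_i^{X_i}$ for both halves~$X_i$, and select a half that gives the smaller
model. In case of a tie the two matrices are isomorphic, and either half will do.
The isomorphism type of the selected matrix depends only on that of~$\lambda_i$. Let
$X$ be the union of the selected halves. Since all pairs from different sets~$V_i$
cross, the type of~$\lambda^X$ is determined by the multiset of the types of the
selected matrices. Hence $\calF(\lambda)=\{X\}$ satisfies (i) and~(ii).
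\end{proof}

A one-vertex matrix is trivial to represent. Lemmas~\ref{lem:reduction},
\ref{lem:coconnected}, and~\ref{lem:join} therefore yield the following.

\begin{theorem}\label{thm:matrix}
Canonical representations of colored CA~matrices are computable in logspace.
\end{theorem}

\section{A representation scheme for CA~graphs in logspace}\label{s:ca}

A vertex~$v$ of a graph~$G$ is \emph{universal} if $N[v]=V(G)$, and distinct
vertices with the same closed neighborhood are \emph{twins}. Suppose that $G$~has
neither. Its \emph{neighborhood matrix} $\lambda_G=(H,s)$ is defined by the following
rules for distinct $u$ and~$v$.
\begin{itemize}
\item If $u$ and~$v$ are non-adjacent in~$G$, then $s(u,v)=s(v,u)=0$.
\item If $N[u]\subset N[v]$, then $s(u,v)=0$ and $s(v,u)=1$.
\item Let $u$ and~$v$ be adjacent with $N[u]\cup N[v]=V(G)$. If $N[w]\subseteq N[u]$
for all $w\in N[u]\setminus N[v]$, and $N[w]\subseteq N[v]$ for all
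$w\in N[v]\setminus N[u]$, then $s(u,v)=s(v,u)=1$.
\item All other pairs are edges of~$H$.
\end{itemize}
Every representation of~$\lambda_G$ is an arc representation of~$G$, called
\emph{normalized}. We need only the standard fact that such representations exist.
It is not affected by the error in the isomorphism test of~\cite{Hsu95}; see
also~\cite{Cha18,FHS15,Kra24}.

\begin{lemma}[Hsu~\cite{Hsu95}]\label{lem:normal}
If $G$ is a CA~graph without twins and universal vertices, then $\lambda_G$ is a
CA~matrix.
\end{lemma}

To prove Theorem~\ref{thm:ca}, let $G$ be a CA~graph. We may assume that it is not
complete.
\begin{description}
\item[\it Step 1.]
Delete the universal vertices. Of each remaining class of vertices with equal closed
neighborhoods keep one member, and color it by the size of the class. The resulting
colored CA~graph~$G'$ has no twins and no universal vertices.
\item[\it Step 2.]
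Compute the colored matrix~$\lambda_{G'}$. It is a CA~matrix by
Lemma~\ref{lem:normal}.
\item[\it Step 3.]
Compute its canonical representation by Theorem~\ref{thm:matrix}.
\item[\it Step 4.]
Give each deleted twin the arc of its representative, and each universal vertex the
entire circle.
\end{description}
All steps run in logspace, and the result is an arc representation of~$G$. Its
multiset of arcs is determined by the colored model from Step~3 and the number of
universal vertices. Both are isomorphism invariants of~$G$, and Theorem~\ref{thm:ca}
follows.

\section{Computing the split tree}\label{s:split}

In this section $G$ is any connected graph on a set~$V$ of $n\ge2$ vertices. The
\emph{frontier}~$\partial A$ of a set $A\subset V$ consists of its vertices that have
a neighbor outside~$A$. A nonempty proper subset~$A$ of~$V$ is a \emph{split set} if
every vertex of~$\partial A$ is adjacent to every vertex of $\partial(V\setminus A)$.
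The graph is \emph{prime} if $n\ge5$ and its only split sets are the singletons and
their complements.

Fix a \emph{root} $r\in V$. If two split sets intersect and both avoid~$r$, then
their union and intersection are split sets~\cite{Cun82}. A split set is
\emph{strong} if it avoids~$r$ and overlaps no split set avoiding~$r$. Under inclusion
the strong sets form the \emph{split tree} of $(G,r)$. Its top node is
$V\setminus\{r\}$, and its leaves are singletons. For an inner node~$A$ with children
$A_1,\dots,A_k$, put $A_0=V\setminus A$. The \emph{quotient}~$Q_A$ has the vertices
$A_0,\dots,A_k$, two of them being adjacent if $G$~has an edge between them.

\begin{lemma}[Cunningham~\cite{Cun82}; see also~\cite{CE80}]\label{lem:cunningham}
Every quotient~$Q_A$ is a complete graph, a star, or a prime graph.
\end{lemma}

Since all~$A_i$ are split sets, for $u\in A_i$ and $v\in A_j$ with $i\ne j$ we have
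\begin{equation}\label{eq:adj}
uv\in E(G)\iff u\in\partial A_i,\ v\in\partial A_j,\text{ and }A_iA_j\in E(Q_A).
\end{equation}
In particular, $Q_A$~is isomorphic to an induced subgraph of~$G$, and
\begin{equation}\label{eq:frontier}
\partial A=\bigcup\{\partial A_i: A_iA_0\in E(Q_A)\}.
\end{equation}
By \eqref{eq:adj} and~\eqref{eq:frontier}, the split tree and its quotients
determine~$G$.

Cunningham~\cite{Cun82} finds splits by a closure process, which amounts to
reachability in a directed graph. We observe that the non-symmetric part of this
graph is a tripartite tournament. As with ordinary tournaments, it can be handled by
counting out-degrees.

\begin{lemma}\label{lem:closure}
For every edge~$bc$ and every $Z\subseteq V\setminus\{c\}$ there is a least split set
$\cl_{bc}(Z)$ that contains $Z\cup\{b\}$ and avoids~$c$. It is computable in logspace.
\end{lemma}

\begin{proof}
We may assume that $b\notin Z$. On $W=V\setminus\{b,c\}$, draw an arrow $x\to y$
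between distinct vertices whenever
\[
a(x,y)\ne a(x,c)\,a(y,b).
\]
For $R\subseteq W$, the set $R\cup\{b\}$ is a split set iff no arrow leaves~$R$. Hence
$\cl_{bc}(Z)=R\cup\{b\}$, where from now on $R$~is the set of vertices reachable
from~$Z$.

Call $(a(x,b),a(x,c))\in\F^2$ the type of~$x$. Let $W_1,W_2,W_3$ be the sets of
vertices of the three nonzero types. There is exactly one arrow between $x$ and~$y$ iff
$a(x,c)a(y,b)+a(y,c)a(x,b)=1$, that is, iff $x$ and~$y$ lie in two different
sets~$W_i$. Call such arrows \emph{one-way}. All other arrows come in opposite pairs
and form an undirected graph~$U$ on~$W$.

Let $\deg^+(y)$ count the one-way arrows leaving~$y$. Put
$R_i=R\cap\bigcup_{j\ne i}W_j$. We claim that a vertex $y\in W_i$ receives a one-way
arrow from~$R$ iff $\deg^+(y)<|R_i|$. If it receives one, then $y\in R$. So all one-way
arrows from~$y$ end in~$R_i$, and they miss at least one vertex of~$R_i$. Conversely,
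if $\deg^+(y)<|R_i|$, then some vertex of~$R_i$ gets no arrow from~$y$ and therefore
sends one to~$y$.

For $m=(m_1,m_2,m_3)\in\{0,\dots,n\}^3$, let $R(m)$ be the union of the components
of~$U$ that meet
\[
Z\cup\bigcup_{i=1}^3\{y\in W_i:\deg^+(y)<m_i\}.
\]
By the claim, $R=R(|R_1|,|R_2|,|R_3|)$. Every set $R(m)$ that no arrow leaves
contains~$R$. Hence we find~$R$ by trying all~$m$ and taking the smallest such set.
\end{proof}

We obtain the strong sets from overlap components, a device also used in linear-time
decomposition algorithms~\cite{CMR12}.

\begin{theorem}\label{thm:split}
The split tree of a connected rooted graph, together with its quotients, is computable
in logspace.
\end{theorem}

\begin{proof}
For distinct $u,v\ne r$, let $D(u,v)$ be the least split set that contains $u$ and~$v$
and avoids~$r$. If $bc$ is an edge leaving it, with $b$ inside, then
$\cl_{bc}(\{u,v\})\subseteq D(u,v)$, and equality holds by minimality. So $D(u,v)$ is
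the smallest of those sets $\cl_{bc}(\{u,v\})$ that avoid~$r$. Thus we can compute the
family~$\calD$ of all sets $D(u,v)$, and its connected components under the overlap
relation. It suffices to show that the strong sets with at least two elements are
exactly the unions $\bigcup\calO$, where $\calO$~is such a component.

The set $B=\bigcup\calO$ is a split set avoiding~$r$. It overlaps no $D\in\calD$. This
is clear if $D$~lies in a member of~$\calO$. Otherwise $D\notin\calO$, and each member
of~$\calO$ is inside~$D$ or disjoint from~$D$. Overlapping members behave alike, so
$B\subseteq D$ or $B\cap D=\emptyset$. If $B$~overlapped a split set~$B'$ avoiding~$r$,
it would overlap $D(u,v)\subseteq B'$ for any $u\in B\cap B'$ and $v\in B'\setminus B$.
Hence $B$~is strong.

Conversely, let $A$ be strong and $|A|\ge2$. For distinct $u,v\in A$ we have
$D(u,v)\subseteq A$. A member of~$\calD$ that overlaps a subset of~$A$ meets~$A$ without
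containing it, and so lies in~$A$. Therefore any two elements of~$A$ belong to a common
set $\bigcup\calO\subseteq A$. These sets are strong, so no two of them overlap. A
maximal one must then be all of~$A$.
\end{proof}

\section{Modules in colorings without rainbow triangles}\label{s:rainbow}

Here we prove a combinatorial lemma for the next section. We identify a graph on a
set~$N$ with its adjacency function, and speak of $d$-modules for the modules of a
graph~$d$. Given a graph~$a$ and a nonempty set $I\subseteq N$, say that $t\notin I$
\emph{distinguishes}~$I$ if $a(t,u)\ne a(t,v)$ for some $u,v\in I$. Let $I^+$ be~$I$
together with all vertices that distinguish it. Iterating $I\mapsto I^+$ leads to the
least $a$-module containing~$I$, which we denote by~$\widehat I$.

In a coloring of the pairs of~$N$, a triangle is \emph{rainbow} if its three pairs have
three different colors. Colorings without such triangles also go back to
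Gallai~\cite{Gal67}.

\begin{lemma}\label{lem:rainbow}
Let $d_0$ and~$d_1$ be graphs on~$N$, and let $a=d_0+d_1$. Suppose that the coloring
$\chi=(d_0,d_1)$ has no rainbow triangle. Let $I$ be a $d_0$-module and $J$ a
$d_1$-module.
\begin{enumerate}
\item $I^+$ is a $d_0$-module, and $J^+$ is a $d_1$-module.
\item If $I\subseteq J$, then $\widehat I\subseteq J$.
\item If $I\cap J=\emptyset$, then $\widehat I\cap J=\emptyset$ or
$I\cap\widehat J=\emptyset$.
\end{enumerate}
\end{lemma}

\begin{proof}
{\bf 1.} Let $z\notin I^+$. Both $d_0$ and~$a$ are constant on the pairs between $z$
and~$I$, so these pairs have a common color~$\gamma$. Let $t\in I^+\setminus I$, and take
$u,v\in I$ with $a(t,u)\ne a(t,v)$. The colors $\chi(t,u)$ and $\chi(t,v)$ differ but
have the same first coordinate. If $\chi(z,t)\ne\gamma$, the triangles $ztu$ and~$ztv$
force $\{\chi(t,u),\chi(t,v)\}=\{\gamma,\chi(z,t)\}$. In any case, therefore, $\chi(z,t)$
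has the same first coordinate as~$\gamma$. Hence $I^+$~is a $d_0$-module. The statement
about~$J^+$ is symmetric.

{\bf 2.} For $z\notin J$, both $d_0$ and~$d_1$ are constant between $z$ and~$I$, so
$z$~does not distinguish~$I$. Thus $I^+\subseteq J$, and Part~1 allows us to iterate.

{\bf 3.} Suppose that $\widehat I$ meets~$J$. By Part~1 we may enlarge~$I$ to its last
iterate that is disjoint from~$J$. Then there are $t\in J$ and $u,v\in I$ with
$a(t,u)\ne a(t,v)$, and hence $d_1(t,u)\ne d_1(t,v)$. As $J$~is a $d_1$-module, we have
$d_1(t',u)\ne d_1(t',v)$ for every $t'\in J$. The triangle $t'uv$ is not rainbow, so
$\chi(u,v)$ equals $\chi(t',u)$ or $\chi(t',v)$. Since $I$~is a $d_0$-module, it follows
that
\[
d_0(t',w)=d_0(u,v)\qquad\text{for all }t'\in J\text{ and }w\in I.
\]
So for each $w\in I$ both $d_0$ and~$d_1$ are constant between $w$ and~$J$, which means
that $I\cap J^+=\emptyset$. Now $J^+$~is again a $d_1$-module that is disjoint from~$I$
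and contains~$t$. Iterating, we get $I\cap\widehat J=\emptyset$.
\end{proof}

\section{The two sides of a chord}\label{s:sides}

Let $G$ be a prime circle graph. Fix a vertex~$x$ and put $N=N(x)$. Then $|N|\ge2$, for
otherwise $N[x]$ would be a two-element split set. We call the components of $G-N[x]$
\emph{bridges}. For the analysis, fix a chord representation of~$G$. The chord~$x$ cuts
the circle into two \emph{sides}, numbered $0$ and~$1$, and every bridge lies entirely on
one side. Our aim is to compute this bipartition of the bridges from~$G$ alone. The
approach is modeled on the classical use of the bridges of a cycle in planarity testing.

For a bridge~$C$, partition~$N$ into \emph{$C$-classes}, putting two vertices together if
they have the same neighbors in~$C$. Let $I_C$ be the set of vertices of~$N$ that have a
neighbor in~$C$. It is nonempty because $G$~is connected. The classes contained in~$I_C$
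are called \emph{inner}; the only other possible class is $N\setminus I_C$. Let
$M_C=\widehat{I_C}$ be the least module of~$G[N]$ containing~$I_C$. The modules of~$G[N]$
are exactly the split sets of $G[N\cup\{x\}]$ that avoid~$x$. Hence $M_C$ is computable in
logspace by Lemma~\ref{lem:closure}.

Write $C\preceq D$ if $M_C$ is contained in a single $D$-class; here $C=D$ is allowed. Two
different bridges are \emph{linked} if neither $C\preceq D$ nor $D\preceq C$. Observe that
\begin{equation}\label{eq:disjoint}
M_C\cap M_D=\emptyset\quad\text{implies}\quad C\preceq D.
\end{equation}
In particular, the modules of linked bridges intersect.

\begin{lemma}\label{lem:linked}
Any two bridges are joined by a sequence of bridges in which consecutive members are
linked.
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{eq:nested}
D\preceq C\ \text{ and }\ C\not\preceq D\quad\text{imply}\quad M_D\subseteq M_C.
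\end{equation}
This is clear if $M_D$ lies in an inner $C$-class, so let $M_D\cap I_C=\emptyset$. Suppose
that there is a vertex $z\in M_D\setminus M_C$. For $y\in M_C\cap M_D$ and
$u,v\in M_C\setminus M_D$ we then have $a(y,u)=a(z,u)=a(z,v)=a(y,v)$. So $M_C\setminus M_D$
is a module containing~$I_C$. By~\eqref{eq:disjoint} it is smaller than~$M_C$, a
contradiction.

Let $\calK$ be a connected component of the graph of linked bridges. Then
$S_\calK=\bigcup_{C\in\calK}M_C$ is a module of~$G[N]$. Moreover, if a bridge~$D$ satisfies
$C\preceq D$ for all $C\in\calK$, then $S_\calK$ lies in one $D$-class. Both facts hold
because the modules of linked bridges intersect.

We claim that $S_\calK=N$. Let $A$ be the union of~$S_\calK$ and all bridges~$D$ with
$M_D\subseteq S_\calK$. Then $\partial A\subseteq S_\calK$. Any other bridge~$D$ is linked to
no $C\in\calK$, and $M_D\not\subseteq M_C$. By~\eqref{eq:nested}, $C\preceq D$ for all
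$C\in\calK$. Hence each vertex of~$D$ is adjacent to all or to none of~$S_\calK$. The same is
true of~$x$ and of the vertices in $N\setminus S_\calK$. So $A$~is a split set with $|A|\ge2$.
As $G$~is prime, $x$~is the only vertex outside~$A$, and the claim follows.

Now choose a bridge~$D$ with $|M_D|$ maximum and, subject to this, with $D\preceq D$ if
possible. Suppose that some component~$\calK$ does not contain~$D$, and let $C\in\calK$. If
$C\not\preceq D$, then $D\preceq C$, so $M_D=M_C$ by \eqref{eq:nested} and maximality. This
gives $C\preceq C$, hence $D\preceq D$ by the choice of~$D$, and hence $C\preceq D$ after all.
Thus $C\preceq D$ for every $C\in\calK$, and $N=S_\calK$ is a single $D$-class. But then
$D\cup\{x\}$ is a split set, and both it and its complement have at least two vertices. This
contradicts primality.
\end{proof}

Every chord of~$N$ has one endpoint on each side. Traversing side~$i$, always from the same
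endpoint of~$x$, we obtain a linear order~$<_i$ on~$N$. Put $L_i(u,v)=1$ if $u<_iv$, and
$L_i(u,v)=0$ otherwise. Two chords of~$N$ cross iff the orders disagree on them, that is,
\begin{equation}\label{eq:orders}
L_0(u,v)+L_1(u,v)=a(u,v).
\end{equation}

\begin{lemma}\label{lem:geometry}
Let $C$ be a bridge on side~$i$.
\begin{enumerate}
\item The set $I_C$ and all inner $C$-classes are intervals of~$<_i$.
\item If $D$ is another bridge on side~$i$, then $I_C\cap I_D=\emptyset$, or $I_C$ lies in an
inner $D$-class, or $I_D$ lies in an inner $C$-class.
\end{enumerate}
\end{lemma}

\begin{proof}
View side~$i$ as a line, the chords of~$C$ as segments, and the vertices of~$N$ as points on
it. A point is adjacent to a segment iff it lies in it. As $C$~is connected, the union of its
segments is a segment, the \emph{span} of~$C$. Connectedness has a second consequence. If no
chord of~$C$ has exactly one endpoint in some interval of the line, then this interval contains
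all or none of the endpoints of~$C$.

{\bf 1.} The set $I_C$ consists of the points in the span. Let $u$ and~$v$ belong to the same
inner class. No chord of~$C$ has exactly one endpoint between them, since it would contain just
one of them. Nor can all endpoints of~$C$ lie between them, since $u\in I_C$. So no endpoint
of~$C$ lies between $u$ and~$v$, and all points between them belong to their class.

{\bf 2.} Assume that the spans intersect and, by symmetry, that the first endpoint of $C\cup D$
belongs to~$C$. A segment of~$C$ crosses no chord of the connected set~$D$, so it contains all
or none of the endpoints of~$D$. In neither case does it have exactly one endpoint in the span
of~$D$. As the first endpoint of~$C$ is outside that span, all of them are. Hence all points in
the span of~$D$ lie in the same segments of~$C$, and there is at least one such segment because
the spans intersect.
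\end{proof}

\begin{lemma}\label{lem:test}
Given $G$, $x$, and two linked bridges $C$ and~$D$, one can decide in logspace whether they lie
on the same side.
\end{lemma}

\begin{proof}
If none of the alternatives in Lemma~\ref{lem:geometry}.2 holds, the sides are different.
Otherwise, after possibly exchanging $C$ and~$D$, we put $I=I_C$ and are in one of two cases.
\begin{enumerate}
\item[(a)] $I$ lies in an inner $D$-class~$J$. As the bridges are linked,
$\widehat I\not\subseteq J$.
\item[(b)] $I$ is disjoint from $J=I_D$. As the bridges are linked,
$\widehat I\cap J\ne\emptyset$ and $I\cap\widehat J\ne\emptyset$.
\end{enumerate}
By Lemma~\ref{lem:geometry}.1, $I$~is an interval on the side of~$C$, and $J$~is an interval on
the side of~$D$. Consider the following parity system, where $t,u,v$ range over distinct
vertices of~$N$:
\begin{align}
y(u,v)+y(v,u)&=1,\label{eq:s1}\\
y(t,u)+y(t,v)&=0\quad\text{if }a(t,u)=a(t,v)\ne a(u,v),\label{eq:s2}\\
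y(t,u)+y(t,v)&=0\quad\text{if }u,v\in I,\ t\notin I,\text{ or }u,v\in J,\ t\notin J.\label{eq:s3}
\end{align}
We show that it is solvable iff $C$ and~$D$ lie on the same side.

Both $L_0$ and~$L_1$ satisfy~\eqref{eq:s1}. They also satisfy~\eqref{eq:s2}. Indeed, let
$u<_it<_iv$ and $a(t,u)=a(t,v)$. By~\eqref{eq:orders}, the other order either preserves or
reverses the sequence $u,t,v$, and so $a(u,v)=a(t,u)$. If both bridges lie on side~$i$, then
$L_i$ satisfies~\eqref{eq:s3} too and is a solution.

Suppose now that $C$~lies on side~$0$ and $D$~on side~$1$, and that nevertheless there is a
solution~$y$. Put $d_0=y+L_0$ and $d_1=y+L_1$. By~\eqref{eq:s1} these functions are symmetric, so
they are graphs on~$N$, and $d_0+d_1=a$ by~\eqref{eq:orders}. By~\eqref{eq:s3}, $I$~is a
$d_0$-module and $J$~is a $d_1$-module. The coloring $\chi=(d_0,d_1)$ has no rainbow triangle. For
if $a$~is constant on a triangle, only two colors are available. Otherwise its vertices can be
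named so that $a(t,u)=a(t,v)\ne a(u,v)$, and \eqref{eq:s2}, applied to $y$, $L_0$, and~$L_1$, gives
$\chi(t,u)=\chi(t,v)$. Now case~(a) contradicts Lemma~\ref{lem:rainbow}.2, and case~(b) contradicts
Lemma~\ref{lem:rainbow}.3.
\end{proof}

\begin{lemma}\label{lem:prime}
A chord word for a prime circle graph~$G$ is computable in logspace.
\end{lemma}

\begin{proof}
For each non-universal vertex~$x$, form a parity system with one unknown per bridge. For every linked
pair, include the equation saying whether the two sides agree, as computed by Lemma~\ref{lem:test}.
This system is solvable, and it is connected by Lemma~\ref{lem:linked}. So its two solutions are the
indicator functions of the two sides of~$x$. Take either one, and for $v\notin N[x]$ let $s(x,v)$ be
its value on the bridge containing~$v$.

In the fixed chord representation, replace each chord by the side selected for it (by either side if
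the vertex is universal). The resulting arc diagram represents $(G,s)$, which is therefore a
CA~matrix. Theorem~\ref{thm:matrix} supplies a representation of this matrix. Its crossing graph
is~$G$, so its sequence of endpoints is a chord word for~$G$.
\end{proof}

\section{A representation scheme for circle graphs in logspace}\label{s:circle}

We begin with representations that need not be canonical. They are obtained by the usual composition
of chord words along splits~\cite{Bou87}.

\begin{lemma}\label{lem:word}
A chord word for any circle graph~$G$ is computable in logspace.
\end{lemma}

\begin{proof}
Words for different components can be concatenated, so let $G$ be connected with at least two
vertices. Choose a root~$r$ and compute the split tree by Theorem~\ref{thm:split}. Each quotient is a
circle graph, being isomorphic to an induced subgraph of~$G$. By Lemma~\ref{lem:cunningham} we can
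compute a chord word for it: use $v_1\cdots v_mv_1\cdots v_m$ for a complete graph,
$c\,v_1\cdots v_m\,c\,v_m\cdots v_1$ for a star with center~$c$, and Lemma~\ref{lem:prime} otherwise.
Shift the word of~$Q_A$ cyclically to the form $A_0P_1A_0P_2$.

We define two words $w_1(A)$ and $w_2(A)$ for each node~$A$. For a leaf~$\{v\}$ both are~$v$. For an
inner node they arise from $P_1$ and~$P_2$ by replacing the first occurrence of each child~$A_i$
in~$P_1P_2$ by $w_1(A_i)$, and the second by $w_2(A_i)$. We claim that $w_1(A)w_2(A)$ is a chord word
for~$G[A]$, and that the letters occurring in both factors are those of~$\partial A$. Assume this for
the children. Vertices of the same child keep their relative positions. Vertices of different children
$A_i$ and~$A_j$ alternate iff they lie in $\partial A_i$ and~$\partial A_j$ and the letters $A_i$
and~$A_j$ alternate. This agrees with~\eqref{eq:adj}. A vertex of~$A_i$ occurs in both factors iff it
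lies in~$\partial A_i$ and $A_i$~alternates with~$A_0$. This agrees with~\eqref{eq:frontier}.

Consequently $r\,w_1(A)\,r\,w_2(A)$, where $A=V(G)\setminus\{r\}$, is a chord word for~$G$. The
substitutions define two ordered trees on the pairs $(B,j)$, with $B$~strong and $j\in\{1,2\}$. We
output $w_1(A)$ and $w_2(A)$ by listing their leaves from left to right, which takes logarithmic space.
\end{proof}

For canonicity we use two more known results.

\begin{lemma}[Bouchet~\cite{Bou87}; Gabor, Supowit, and Hsu~\cite{GSH89}]\label{lem:unique}
The chord word of a prime circle graph is unique up to cyclic shifts and reversal.
\end{lemma}

\begin{lemma}[Lindell~\cite{Lin92}; for colors see also~\cite{KKLV11}]\label{lem:lindell}
Canonical labelings of colored rooted trees are computable in logspace.
\end{lemma}

Lemma~\ref{lem:unique} singles out four orderings of the children of a node with prime quotient.
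Recording all four at every level could produce a tree of exponential size. We avoid this by never
copying a child that holds more than half of the vertices, in analogy with the treatment of large
children in~\cite{Lin92}.

\begin{lemma}\label{lem:labeling}
Canonical labelings of connected rooted circle graphs $(G,r)$ are computable in logspace.
\end{lemma}

\begin{proof}
Let $G$ have $n\ge2$ vertices, and compute its split tree. To every inner node~$A$ we assign one or four
\emph{descriptions}. Each consists of a \emph{header} and a \emph{tag} for every child, from which $Q_A$
can be read off.

If $Q_A$ is complete or a star, there is one description. Its header says which is the case. A child has
tag~$1$ if it is the center of the star, and tag~$0$ otherwise. (A star with all tags~$0$ has
center~$A_0$.) If $Q_A$ is prime, compute its chord word by Lemma~\ref{lem:prime}. Read it cyclically from
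either occurrence of~$A_0$, in either direction. Each of these four readings numbers the vertices of~$Q_A$
by $0,1,\dots,k$ in the order of first occurrence, and gives one description. Its tags are these numbers,
and its header is the adjacency matrix of~$Q_A$ in this numbering. By Lemma~\ref{lem:unique}, the multiset
of the four descriptions does not depend on the chord word computed.

A child of~$A$ is \emph{heavy} if it has more than $|A|/2$ elements, and \emph{light} otherwise. We define
a colored rooted tree~$T(A)$. If $A=\{v\}$, it is a single \emph{vertex node}, which stands for~$v$.
Otherwise it is built as follows.
\begin{itemize}
\item Below the root there is a \emph{description node} for each description, colored by its header.
\item Below each description node there is a \emph{port} for each child~$A_i$, colored by the tag of~$A_i$
in this description.
\item If $A_i$ is light, a separate copy of $T(A_i)$ is attached below each of its ports. If $A_i$ is heavy,
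its ports are leaves, and a single copy of $T(A_i)$ is attached directly below the root.
\end{itemize}
The colors also record the kind of each node, but no vertex names. Let $T=T(V(G)\setminus\{r\})$. Isomorphic
rooted graphs yield isomorphic trees~$T$.

A copy of $T(B)$ within~$T$ is specified by~$B$ and by one description for each step to a light child on the
path from the top of the split tree to~$B$. There are at most $\log_2n$ such steps, and each choice takes two
bits. So every node of~$T$ has a name of $O(\log n)$ bits, from which its color and its parent are computable.
Thus $T$~can be constructed in logspace.

Label $T$ canonically by Lemma~\ref{lem:lindell}. Among sibling description nodes keep the one with the least
label, and delete the others together with their subtrees. Exactly one vertex node remains for each $v\ne r$.
Number the vertices of~$G$ in the order of the labels of these nodes, with $r$ first. The pruned tree displays
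the split tree with one description for each inner node; the tag of a heavy child is found at the only
childless port. By \eqref{eq:adj} and~\eqref{eq:frontier}, it determines the numbered graph. Hence the numbered
graph is a function of the canonically labeled tree, and so of the isomorphism type of $(G,r)$.
\end{proof}

We can now state the algorithm for Theorem~\ref{thm:circle}. Let $G$ be a circle graph.
\begin{description}
\item[\it Step 1.]
Apply Lemma~\ref{lem:labeling} to every component of~$G$ with every choice of the root. For each component, keep
a labeling that gives the lexicographically least adjacency matrix.
\item[\it Step 2.]
Sort the components by these matrices and number their vertices consecutively. This gives a canonical
labeling~$\ell$ of~$G$.
\item[\it Step 3.]
Compute a chord word for the numbered graph~$\ell(G)$ by Lemma~\ref{lem:word}, and replace each letter~$i$
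by~$\ell^{-1}(i)$.
\end{description}
The output is a chord word for~$G$, computed in logspace. Isomorphic graphs have the same graph~$\ell(G)$ and
therefore obtain the same model. This proves Theorem~\ref{thm:circle}.

\end{document}
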